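# A short proof of the general vanishing theorem for the Ext-algebra of parabolic Verma modules

Claude

*Autonomous unpublished manuscript*

## Introduction

For Hermitian symmetric pairs, the dimensions of the extension spaces between parabolic Verma modules are given by a recursion of Shelton [She88], which Biagioli [Bia04] turned into a product formula. These spaces form an algebra. For the pair $(\mathfrak{gl}_{m+n},\mathfrak{gl}_m\oplus\mathfrak{gl}_n)$ we denote it by
$$E_m^n=\operatorname{Ext}\Big(\bigoplus M(\lambda),\bigoplus M(\lambda)\Big),$$
where the $M(\lambda)$ are the parabolic Verma modules of the principal block. By Brundan and Stroppel [BS11b], one may equally take the cell modules of the Khovanov diagram algebra $K_m^n$.

As the cohomology of a dg algebra, $E_m^n$ carries a minimal $A_\infty$-structure $(m_l)_{l\ge2}$. Mak and Smith [MS19, Lemma A.1] showed that it is not formal for $m=n=2$. On the other hand, Klamt's **general vanishing theorem** ([Kla11, Section 8.1], [KS12, Theorem 6.6]) states that
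$$m_l=0\quad\text{for all } l>n^2+2 .$$
Her proof constructs linear projective resolutions over $K_m^n$ and reads off their terms from the Lascoux–Schützenberger formula for Kazhdan–Lusztig polynomials. It then balances two estimates on nested cups, one for these terms and one for the Cartan matrix, and ends with a count of degrees.

We keep Klamt's degree count and replace the preparation by a look at the Koszul complex (Theorem 3.1). The number $n^2$ arises as follows. Over $\mathfrak{gl}_m$, the symmetric algebra in a parabolic Verma module is a tensor product of $n$ symmetric algebras, and a single coordinate of a highest weight bounds the degree in each factor by $n$. The proof uses no diagrams, gradings, translation functors, Kazhdan–Lusztig polynomials or dimension formulas.

Computing extensions by nilradical cohomology is classical, see [Del77], [RW82]. We include the short argument. Eberhardt and Stroppel [ES23] describe the same extension spaces by open Richardson varieties, which they relate to subvarieties of $GL_n$. This gives a geometric meaning to the number $n^2$, but we do not use it.

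The introductions of [Kla11] and [KS12] announce slightly more than the theorem proved there, namely a minimal model in which $m_{n^2+2}$ vanishes as well. We obtain this from an independent short induction, which gives a **graded vanishing theorem** (Theorem 4.2): for homogeneous choices, $m_l=0$ whenever $l>\binom n2+2$. Klamt's first and second vanishing theorems are the cases $n=1$ and $n=2$.

**Structure of the paper:** Section 1 fixes notation and recalls the Koszul resolution. Section 2 bounds the degrees in which extensions occur. Section 3 completes the proof of the general vanishing theorem. Section 4, which is not needed for that proof, treats the graded version.

## 1. The category $\mathcal O^{\mathfrak p}$

### 1.1 Notation

For the basic properties of parabolic category $\mathcal O$ we refer to [Hum08, Chapter 9]. Let $m,n\ge1$ and $\mathfrak g=\mathfrak{gl}_{m+n}(\mathbb C)$. Write
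$$\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u,\qquad \mathfrak l=\mathfrak{gl}_m\oplus\mathfrak{gl}_n,\qquad \mathfrak p=\mathfrak l\oplus\mathfrak u,$$
where $\mathfrak u$ is the upper right and $\mathfrak u^-$ the lower left block. Both are abelian, and the trace form identifies $\mathfrak u^*$ with $\mathfrak u^-$ as $\mathfrak l$-modules.

Put $\rho=(m+n-1,\dots,1,0)$. The principal block $\mathcal O_0^{\mathfrak p}$ is labelled by the set $\Lambda_m^n$ of weights $\lambda=\sum\lambda_i\varepsilon_i$ for which $\lambda+\rho$ is a permutation of $\rho$ whose first $m$ entries and last $n$ entries are decreasing. We write $|\lambda|$ for the length of this permutation. Let $E(\lambda)$ be the simple $\mathfrak l$-module of highest weight $\lambda$, with $\mathfrak u$ acting by zero. Then
$$M(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}E(\lambda)\cong S(\mathfrak u^-)\otimes E(\lambda)\quad\text{as $\mathfrak l$-modules.}$$
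Extensions are taken in $\mathcal O_0^{\mathfrak p}$. There is an equivalence $\mathcal O_0^{\mathfrak p}\simeq K_m^n\text{-mod}$ which sends each $M(\lambda)$ to the cell module with the same label [BS11b]. So it makes no difference in which of the two categories $E_m^n$ and its minimal models are formed.

For $i\le m$, exactly $i-1-\lambda_i$ entries of $\lambda+\rho$ exceed the $i$th one. Of these, $i-1$ are among the first $m$ entries, so $-\lambda_i$ are among the last $n$. Hence
$$-n\le\lambda_i\le0\quad(1\le i\le m),\qquad |\lambda|=-(\lambda_1+\dots+\lambda_m).\tag{1.1}$$

Let $z\in\mathfrak l$ be the identity matrix of $\mathfrak{gl}_m$. It acts by $1$ on $\mathfrak u$, by $-1$ on $\mathfrak u^-$ and by $-|\lambda|$ on $E(\lambda)$. Thus it has no positive eigenvalue on any $M(\lambda)$, and hence none on any object of $\mathcal O_0^{\mathfrak p}$.

### 1.2 Projective resolutions

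The following lemma is standard.

**Lemma 1.1.** *For $\lambda\in\Lambda_m^n$ and $N\in\mathcal O_0^{\mathfrak p}$, the space $\operatorname{Ext}^k(M(\lambda),N)$ is a subquotient of $\operatorname{Hom}_{\mathfrak l}\big(E(\lambda),\bigwedge^k\mathfrak u^-\otimes N\big)$.*

*Proof.* The Koszul complex
$$X_k=S(\mathfrak u)\otimes\textstyle\bigwedge^k\mathfrak u\otimes E(\lambda)=U(\mathfrak p)\otimes_{U(\mathfrak l)}\big(\bigwedge^k\mathfrak u\otimes E(\lambda)\big)$$
resolves the $\mathfrak p$-module $E(\lambda)$. The $z$-eigenspaces with positive eigenvalue form an acyclic subcomplex of $\mathfrak p$-modules. The quotient $\overline X_\bullet$ is therefore a finite dimensional resolution of $E(\lambda)$.

Let $P_k$ be the component in $\mathcal O_0^{\mathfrak p}$ of $U(\mathfrak g)\otimes_{U(\mathfrak p)}\overline X_k\in\mathcal O^{\mathfrak p}$. Induction and projection to a block are exact, so $P_\bullet$ resolves $M(\lambda)$. Since $z$ has no positive eigenvalue on $N$,
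$$\operatorname{Hom}_{\mathfrak g}(P_k,N)=\operatorname{Hom}_{\mathfrak p}(\overline X_k,N)=\operatorname{Hom}_{\mathfrak p}(X_k,N)=\operatorname{Hom}_{\mathfrak l}\big(E(\lambda),\textstyle\bigwedge^k\mathfrak u^-\otimes N\big).$$
The last term is exact in $N$, because objects of $\mathcal O^{\mathfrak p}$ are semisimple over $\mathfrak l$. Hence $P_\bullet$ is a projective resolution, and the lemma follows. ∎

## 2. Vanishing of extensions

We recall a standard fact about finite dimensional weight modules $X,Y$ over $\mathfrak{gl}_m$.

> $(*)$ If $X$ is simple of highest weight $\xi$, and $X\otimes Y$ contains a highest weight vector of weight $\eta$, then $\eta-\xi$ is a weight of $Y$.

Indeed, such a vector gives a nonzero map $X^*\otimes\mathbb C_\eta\to Y$ of modules over the Borel subalgebra, and the source is generated by a vector of weight $\eta-\xi$.

**Proposition 2.1.** *For $\lambda,\mu\in\Lambda_m^n$ we have*
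$$\operatorname{Ext}^k(M(\lambda),M(\mu))=0\quad\text{unless}\quad 0\le|\lambda|-|\mu|-k\le n^2 .$$

*Proof.* We restrict all modules to $\mathfrak{gl}_m$. Then $\mathfrak u^-\cong V^{\oplus n}$, where $V=(\mathbb C^m)^*$ has weights $-\varepsilon_1,\dots,-\varepsilon_m$. So $\bigwedge^k\mathfrak u^-\otimes M(\mu)$ is the direct sum of the modules
$$T=S^{r_1}V\otimes\dots\otimes S^{r_n}V\otimes\textstyle\bigwedge^k\mathfrak u^-\otimes E(\mu),\qquad r_1,\dots,r_n\ge0 .$$
Suppose that the extension space is nonzero. By Lemma 1.1, some $T$ contains a highest weight vector of weight $(\lambda_1,\dots,\lambda_m)$. Comparing eigenvalues of $z$ gives
$$|\lambda|-|\mu|-k=r_1+\dots+r_n .$$
It remains to show that $r_j\le n$ for each $j$.

Every weight of every tensor factor of $T$ has all coordinates $\le0$. For $E(\mu)$ this holds because its weights are permuted by $S_m$ and have first coordinate at most $\mu_1\le0$. For the other factors it is clear.

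Now write $T=S^{r_j}V\otimes Y$. The module $S^{r_j}V$ is simple of highest weight $-r_j\varepsilon_m$. By $(*)$, the number $\lambda_m+r_j$ is a coordinate of a weight of $Y$, so it is $\le0$. By (1.1) we get $r_j\le-\lambda_m\le n$. ∎

The lower bound in Proposition 2.1 is the Delorme–Schmid theorem ([Del77], [Sch81]) for this block.

## 3. The $A_\infty$-structure on $E_m^n$

### 3.1 Minimal models

We recall Merkulov's construction [Mer99], as it is used in [Kla11, Chapters 7 and 8]. Choose arbitrary projective resolutions $P_\bullet(\lambda)$ of the $M(\lambda)$; they need not be those of Lemma 1.1. The dg algebra
$$A=\bigoplus_{\lambda,\mu}\operatorname{Hom}(P_\bullet(\lambda),P_\bullet(\mu)),$$
with composition written from left to right, has cohomology $E_m^n$.

Split each summand, degree by degree, as $B\oplus H\oplus L$, where $B$ consists of the coboundaries and $B\oplus H$ of the cocycles. Identify $E_m^n$ with the sum of the spaces $H$, and let $\Pi$ be the projection onto it. Let $Q$ be zero on $H\oplus L$ and inverse to the differential $L\to B$ on $B$. With the convention $Q\varphi_1=-\mathrm{id}$, put
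$$\varphi_l(a_1,\dots,a_l)=\sum_{s=1}^{l-1}\pm\,Q\varphi_s(a_1,\dots,a_s)\cdot Q\varphi_{l-s}(a_{s+1},\dots,a_l)\qquad(l\ge2).$$
The minimal model is given by $m_1=0$ and $m_l=\Pi\varphi_l$. The signs play no role here.

The map $m_l$ has degree $2-l$. Moreover $Q$ and $\Pi$ preserve each summand of $A$, and non-composable maps have product zero. Hence $m_l$ vanishes on non-composable sequences, and for $a_i\in\operatorname{Ext}^{k_i}(M(\mu^{i-1}),M(\mu^{i}))$ we have
$$m_l(a_1,\dots,a_l)\in\operatorname{Ext}^{k}(M(\mu^0),M(\mu^l)),\qquad k=k_1+\dots+k_l+2-l.\tag{3.1}$$
These are the only properties of the model that we use.

### 3.2 The general vanishing theorem

**Theorem 3.1 (General vanishing theorem).** *For all choices in Section 3.1, the $A_\infty$-structure on $E_m^n$ satisfies $m_l=0$ for all $l>n^2+2$.*

*Proof.* If $m_l\neq0$, then by multilinearity some element of the form (3.1) is nonzero. Apply the upper bound of Proposition 2.1 to this element and the lower bound to each $a_i$. This gives
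$$n^2\ \ge\ |\mu^0|-|\mu^l|-k\ =\ \sum_{i=1}^l\big(|\mu^{i-1}|-|\mu^i|-k_i\big)+l-2\ \ge\ l-2 .\qquad∎$$

## 4. Excursion on the grading

### 4.1 Cell modules and projective functors

We now work with finite dimensional graded $K_m^n$-modules. We write $\langle j\rangle$ for the shift up by $j$ and $\operatorname{ext}$ for extensions in the graded category. Thus $\operatorname{Ext}^k(X,Y)=\bigoplus_j\operatorname{ext}^k(X,Y\langle j\rangle)$.

A weight $\lambda$ is drawn as a word on the positions $0,\dots,m+n-1$. It has $\vee$ at the positions given by the first $m$ entries of $\lambda+\rho$, and $\wedge$ at the other $n$. Then $|\lambda|$ counts the pairs of a $\vee$ and a $\wedge$ to its right. Moving a $\wedge$ to the left makes a weight bigger in the Bruhat order.

We use the following results of Brundan and Stroppel.

**(a)** [BS11a, Section 5] The algebra $K_m^n$ is graded quasi-hereditary for this order, with standard modules $M(\lambda)$ generated in degree zero. In particular $\operatorname{End}M(\lambda)=\mathbb C$, the module $M(\lambda)$ is projective if $|\lambda|=0$, and $\operatorname{Ext}^k(M(\lambda),M(\mu))=0$ unless $\lambda\le\mu$.

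Fix two positions $i,i+1$. If $\lambda$ has different letters there, let $\lambda'\in\Lambda_{m-1}^{n-1}$ be obtained by deleting them and $\lambda''\in\Lambda_m^n$ by swapping them.

**(b)** [BS10, Corollary 4.4, Theorem 4.5, Corollary 4.9] There is an exact functor $G$ from graded $K_{m-1}^{n-1}$-modules to graded $K_m^n$-modules, with an exact right adjoint $G^*$, such that the following holds. If $\lambda$ has $\vee\wedge$ at $i,i+1$, there is an exact sequence
$$0\to M(\lambda'')\langle1\rangle\to GM(\lambda')\to M(\lambda)\to0 .$$
Furthermore
$$G^*M(\mu)\cong\begin{cases}M(\mu')&\text{if $\mu$ has $\vee\wedge$ at $i,i+1$,}\\ M(\mu')\langle1\rangle&\text{if $\mu$ has $\wedge\vee$ at $i,i+1$,}\\ 0&\text{otherwise.}\end{cases}$$
In the notation of [BS10], $G=G^{t}\langle1\rangle$ and $G^*=G^{t^*}$, where the matching $t$ has no cups and one cap, joining $i$ and $i+1$.

### 4.2 The graded vanishing theorem

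The next proof uses the long exact sequence behind Shelton's recursion [She88], of which a graded version appears in [ES23]. We do not need to determine the maps in this sequence. The quantity $\delta$ below vanishes exactly on the extensions that Ko and Mazorchuk [KM22] call expected.

**Lemma 4.1.** *If $\operatorname{ext}^k(M(\lambda),M(\mu)\langle j\rangle)\ne0$, then $\delta=|\lambda|-|\mu|-2k+j$ satisfies $0\le\delta\le n(n-1)$.*

*Proof.* We use induction on $|\lambda|$, for all $m,n\ge0$ at once. If $|\lambda|=0$, then (a) forces $\mu=\lambda$ and $k=j=0$. Otherwise $\lambda$ has $\vee\wedge$ at some positions $i,i+1$, and (b) gives an exact sequence
$$\operatorname{ext}^{k-1}(M(\lambda''),M(\mu)\langle j-1\rangle)\to\operatorname{ext}^k(M(\lambda),M(\mu)\langle j\rangle)\to\operatorname{ext}^k(M(\lambda'),G^*M(\mu)\langle j\rangle).$$
Since $|\lambda''|=|\lambda|-1$, the first term has the same value of $\delta$ as the middle one. If it is nonzero, we are done by induction.

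Otherwise the last term is nonzero, and $G^*M(\mu)\cong M(\mu')\langle e\rangle$ with $e\in\{0,1\}$. Let $a$ and $b$ be the numbers of $\wedge$'s to the left of position $i$ in $\lambda$ and $\mu$, respectively. By (a) we have $\lambda'\le\mu'$, so $0\le a\le b\le n-1$. Counting the pairs that involve a deleted letter gives
$$|\lambda|=|\lambda'|+i+n-2a,\qquad|\mu|=|\mu'|+i+n-2b-e .$$
Therefore $\delta=\delta'+2(b-a)$, where $\delta'=|\lambda'|-|\mu'|-2k+(j+e)$ is the value for the last term. Since $|\lambda'|<|\lambda|$, induction gives
$$0\le\delta\le(n-1)(n-2)+2(n-1)=n(n-1).\qquad∎$$

In Section 3.1 we can take finite graded projective resolutions, and we can choose $H$ and $L$ homogeneous for the internal grading. We call the resulting minimal models *homogeneous*.

**Theorem 4.2 (Graded vanishing theorem).** *Every homogeneous minimal model on $E_m^n$ satisfies $m_l=0$ for all $l>\binom n2+2$. In particular it satisfies $m_l=0$ for all $l\ge n^2+2$.*

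*Proof.* The product, $Q$ and $\Pi$ respect the internal degree $j$, so $m_l$ does too. Suppose that $m_l(a_1,\dots,a_l)\ne0$ for composable elements $a_i$ that are homogeneous in both gradings. Let $\delta_i$ be the value of $\delta$ for $a_i$. By (3.1), the value for $m_l(a_1,\dots,a_l)$ is $\sum\delta_i+2(l-2)$. Lemma 4.1 now gives $2(l-2)\le n(n-1)$. The last assertion follows because $\binom n2<n^2$ for $n\ge1$. ∎

**Remark 4.3.** For $n=1$ the theorem says that $E_m^1$ is formal. For $n=2$ it gives $m_l=0$ for $l\ge4$, which [Kla11] obtains by explicit computation. By the result of Mak and Smith quoted in the introduction, the bound is optimal for $n=2$. We do not know whether it is optimal for $n\ge3$.

## References

[Bia04] R. Biagioli. Closed product formulas for extensions of generalized Verma modules. *Trans. Amer. Math. Soc.* 356 (2004), 159–184.

[BS10] J. Brundan and C. Stroppel. Highest weight categories arising from Khovanov's diagram algebra II: Koszulity. *Transform. Groups* 15 (2010), 1–45.

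[BS11a] J. Brundan and C. Stroppel. Highest weight categories arising from Khovanov's diagram algebra I: cellularity. *Mosc. Math. J.* 11 (2011), 685–722.

[BS11b] J. Brundan and C. Stroppel. Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$. *Represent. Theory* 15 (2011), 170–243.

[Del77] P. Delorme. Extensions dans la catégorie $\mathcal O$ de Bernstein–Gelfand–Gelfand. Applications. Preprint, Paris, 1977.

[ES23] J. N. Eberhardt and C. Stroppel. Standard extension algebras I: perverse sheaves and Fukaya calculus. arXiv:2310.09206.

[Hum08] J. E. Humphreys. *Representations of semisimple Lie algebras in the BGG category $\mathcal O$.* Graduate Studies in Mathematics 94, Amer. Math. Soc., 2008.

[Kla11] A. Klamt. $A_\infty$-structures on the algebra of extensions of Verma modules in the parabolic category $\mathcal O$. Diplomarbeit, Bonn, 2010. arXiv:1104.0102.

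[KM22] H. Ko and V. Mazorchuk. Graded extensions of Verma modules. arXiv:2210.15312.

[KS12] A. Klamt and C. Stroppel. On the Ext algebras of parabolic Verma modules and $A_\infty$-structures. *J. Pure Appl. Algebra* 216 (2012), 323–336. Numbering as in arXiv:1106.5406.

[Mer99] S. A. Merkulov. Strong homotopy algebras of a Kähler manifold. *Internat. Math. Res. Notices* 1999, no. 3, 153–164.

[MS19] C. Y. Mak and I. Smith. Fukaya–Seidel categories of Hilbert schemes and parabolic category $\mathcal O$. arXiv:1907.07624.

[RW82] A. Rocha-Caridi and N. R. Wallach. Projective modules over graded Lie algebras I. *Math. Z.* 180 (1982), 151–177.

[Sch81] W. Schmid. Vanishing theorems for Lie algebra cohomology and the cohomology of discrete subgroups of semisimple Lie groups. *Adv. Math.* 41 (1981), 78–113.

[She88] B. Shelton. Extensions between generalized Verma modules: the Hermitian symmetric cases. *Math. Z.* 197 (1988), 305–318.
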